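\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\def\G{\mathcal G}\def\HH{\mathcal H}\def\T{\mathcal T}
\def\W{\mathcal W}\def\I{\mathcal I}\def\A{\mathcal A}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\s{\mathfrak s}\def\z{\mathfrak z}\def\h{\mathfrak h}
\def\fm{(\cdot,\cdot)}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\centerline{\bf FIXED POINT SUBALGEBRAS OF EXTENDED AFFINE}
\centerline{\bf LIE ALGEBRAS UNDER FINITE GROUPS}
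\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\noindent ABSTRACT. Azam, Berman and Yousofzadeh described the fixed
points of a finite order automorphism of an extended affine Lie algebra, assuming
that the automorphism is compatible with a given form and Cartan subalgebra. We
extend their theorem to finite groups and strengthen its conclusion. The summands
can be chosen to be extended affine Lie algebras of full nullity with no isolated
roots, and the fixed points in the centreless core form the direct sum of a centre
and graded-simple ideals. For tame algebras whose centreless core is finitely
generated over its centroid, we then drop the compatibility assumptions and find
a necessary and sufficient condition for the theorem to apply. An involution in
nullity two shows that the obstruction we find does occur.

\setcounter{section}{-1}
\section{Introduction}

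By a theorem of Borel and Mostow [BM], every finite order automorphism of a finite
dimensional complex simple Lie algebra has a reductive algebra of fixed points.
Azam, Berman and Yousofzadeh [ABY], building on [ABP], found an analogue for an
{\it extended affine Lie algebra} (EALA) $(\G,\fm,\HH)$. They consider an
automorphism $\sigma$ such that

A1. $\sigma$ has finite order;

A2. $\sigma(\HH)=\HH$;

A3. $\sigma$ preserves the form;

A4. $\HH^\sigma$ is self-centralizing in $\G^\sigma$.

\noindent Assuming that $\G^\sigma$ has a nonisotropic root, they prove that
$\G^\sigma$ satisfies the first four axioms of an EALA and that
$$\G^\sigma=\Big(\sum_{i=1}^k\G_i\Big)\oplus\W\oplus\I .$$
Here each $\G_i$ is an EALA except that it may have isolated roots, $\W$ is
abelian, and $\I$ is a subspace centralizing the core of $\G^\sigma$. That core,
modulo its centre, is a direct sum of Lie tori [A]. There are later versions for
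Lie tori [AK], root graded Lie algebras [Yo] and invariant affine reflection
algebras [AHY]. These again concern one automorphism which is assumed to respect
a given toral subalgebra or grading.

The classical theorem needs only A1, and [ABY] points to the lack of a conjugacy
theorem for Cartan subalgebras as the difference. Conjugacy has since been proved
[CNPY, CNP]. So it is natural to ask whether A2--A4 can now be removed. We answer
this for tame EALAs which are {\it fgc}, meaning that the centreless core $L$ is
finitely generated over its centroid. This covers all centreless cores except one
family of type $A$.

Let $\Gamma$ be any finite group of automorphisms of such an algebra. The centroid
of $L$ is a Laurent polynomial ring, and we say that $\Gamma$ is {\it of the first
kind} if it only rescales the monomials. In that case $L^\Gamma$ is the direct sum
of its centre and of twisted forms of simple Lie algebras, which we call the
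{\it factors}. Theorem \ref{main2} shows that the decomposition above holds for
$\G^\Gamma$, with a suitable form and Cartan subalgebra, provided that
\begin{quote}
$\Gamma$ is of the first kind, and each factor with no nonzero ad-nilpotent
element is a multiloop algebra.
\end{quote}
Conversely, if $L^\Gamma\ne0$ (as is always the case for cyclic $\Gamma$), this
condition is necessary for $\G^\Gamma$ to satisfy even the first two axioms with a
nonisotropic root.

We also improve the decomposition itself, for all EALAs, tame or not and fgc or
not (Theorem \ref{main1}). It holds for a class of finite groups which need not
stabilize any Cartan subalgebra. The $\G_i$ can be chosen without isolated roots,
and each has the same nullity as $\G$. Moreover the whole of $L^\Gamma$, including
the part which centralizes the core of $\G^\Gamma$, is the direct sum of its centre
and graded-simple ideals.

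Section 1 collects the results we use, mainly Neher's structure theory and the work
of Gille--Pianzola and Stavrova on Laurent polynomial rings. Section 2 contains the
proofs. The main step in removing A2--A4 is to lift a $\Gamma$-invariant grading of
$L$ to a new Cartan subalgebra of $\G$ (Proposition \ref{lift}). Section 3 gives
three examples. The last is an isometric involution of the first kind whose fixed
point algebra has no Cartan subalgebra in the sense of EALA theory. Thus conjugacy
does not make A2 and A4 superfluous.

\section{Terminology and prerequisites}

All algebras are complex. As in [AABGP] and [ABY], an EALA is a triple
$(\G,\fm,\HH)$ subject to the following axioms.

EA1. $\fm$ is an invariant nondegenerate symmetric form on the Lie algebra $\G$.

EA2. $\HH\neq0$ is a finite dimensional, abelian, ad-diagonalizable and
self-centralizing subalgebra.

\noindent We identify $\HH^*$ with $\HH$ by the form. The root system $R$ is the
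union of the set $R^0$ of isotropic roots and the set $R^\times$ of nonisotropic
roots.

EA3. $\ad x$ is locally nilpotent for $x\in\G_\alpha$, $\alpha\in R^\times$.

EA4. $R$ is discrete.

EA5. (a) $R^\times$ is nonempty and connected under nonorthogonality. (b) No root
is isolated, that is, $R^0\subseteq R^\times-R^\times$.

The {\it core} $K$ is generated by the $\G_\alpha$ with $\alpha\in R^\times$. It is
a perfect ideal. We put $Z=Z(K)$ and call $L=K/Z$ the {\it centreless core}. The
EALA is {\it tame} if the centralizer of $K$ is $Z$. We use five groups of known
facts.

\smallskip\noindent
{\bf (F1)} [AABGP, Chapters I, II]. Under EA1--EA3, $[x,y]=(x,y)\alpha$ for
$x\in\G_\alpha$, $y\in\G_{-\alpha}$, and $\dim\G_\alpha=1$ for $\alpha\in R^\times$.
For an EALA, $Q=\ZZ R$ is a lattice in $V=\mathbb R R$. We scale the form so that it
is rational on $Q$ and positive semidefinite on $V$, with radical $V^0$. The image
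of $R$ in $V/V^0$ is a finite root system. The rank $\nu$ of $\Lambda=Q\cap V^0$ is
the {\it nullity}. For some integer $m>0$ we have $m\Lambda\subseteq R^0$ and
$R^\times+m\Lambda=R^\times$.

\smallskip\noindent
{\bf (F2)} [ABY], [A], [N3, \S6]. Suppose only that EA1--EA4 hold, with the form
positive semidefinite on $V$. Let $R_1,\dots,R_k$ be the connected components of
$R^\times$. The spaces $\G_\alpha$, $\alpha\in R_i$, and their commutators span a
perfect ideal $K_i$. These ideals commute pairwise, and $K_i/Z(K_i)$, graded by its
roots, is a centreless Lie torus.

\smallskip\noindent
{\bf (F3)} [N1], [ABFP]; see also [CNPY, \S2]. A centreless Lie torus $L$ is
graded-simple. Its centroid is a graded group algebra
$C=\CC[\Xi]=\bigoplus_{\xi\in\Xi}\CC t^\xi$ with $\Xi\subseteq\Lambda$, and $L$ is
free over $C$. Each derivation of $L$ is an inner derivation plus a $C$-linear
combination of degree derivations. Hence a homogeneous derivation whose degree is
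not in $\Xi$ is inner. If $L$ is fgc, then $\Lambda/\Xi$ is finite and $L$ is a
multiloop algebra over $C$. Otherwise $L=sl_n(\A)$, $n\ge2$, with its usual grading,
where $\A=\bigoplus_{\lambda\in\Lambda}\CC x^\lambda$ is a quantum torus with some
parameter $q_{ij}$ not a root of unity. Every quantum torus is a domain and
satisfies $\A=Z(\A)\oplus[\A,\A]$ [BGK].

\smallskip\noindent
{\bf (F4)} [GP2]. Let $S=\CC[\Xi]$, with $\Xi$ free abelian of rank $\nu$. Its
connected finite \'etale extensions are the rings $\CC[\Xi']$ with
$\Xi\subseteq\Xi'\subset\QQ\Xi$ and $\Xi'/\Xi$ finite. An {\it $S$-form} of a finite
dimensional Lie algebra $\mathfrak n$ is an $S$-algebra $N$ which is \'etale locally
isomorphic to $\mathfrak n\otimes S$. A {\it compatible grading} of $N$ is a grading
by such a group $\Xi'$ for which $t^\xi\in S$ has degree $\xi$. Having one is the
same as being a {\it multiloop algebra}: the fibre $\mathfrak n$ at $t^\xi=1$ is
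then graded by $\Xi'/\Xi$, and
\begin{equation}\label{loop}
N\cong\bigoplus_{\lambda\in\Xi'}\mathfrak n_{\bar\lambda}\otimes t^\lambda .
\end{equation}
For simple $\mathfrak n$ these algebras are graded-simple [ABFP], and $N$ is
multiloop if and only if the group scheme $\Aut_S(N)^\circ$ has a maximal torus.
More generally, let $F$ be a linear algebraic group with $F^\circ$ reductive, and
let $E$ be an $F$-torsor over $S$. If the twist of $F^\circ$ by $E$ has a maximal
torus, then $E$ is a loop torsor, that is, it is defined by $\nu$ commuting elements
of finite order in $F(\CC)$ [GP2, Chapter 6].

\smallskip\noindent
{\bf (F5)} [N2, Theorem 6]; see also [CNPY, \S2]. Let $\G$ be tame and fgc. For
$\theta\in\Hom(\QQ\Xi,\CC)$ let $\partial_\theta$ be the derivation
$t^\xi\mapsto\theta(\xi)t^\xi$ of $C$. A compatible grading of $L$ gives a
$C$-linear Lie homomorphism $\Der C\to\Der L$, under which $\partial_\theta$ acts in
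degree $\lambda$ by $\theta(\lambda)$. Write $x\mapsto\nabla_x$ for the one given by
the $\Lambda$-grading. Then
$$\G=L\oplus Z\oplus D,\qquad K=L\oplus Z,\qquad \HH=\h\oplus Z^0\oplus D^0,$$
where $\h\subseteq L$, $D=\bigoplus D^\xi$ is a graded subalgebra of $\Der C$ with
$D^\xi\subseteq\{t^\xi\partial_\theta\mid\theta(\xi)=0\}$, and $Z$ is the graded dual
of $D$. The map $\Lambda\to(D^0)^*$ is injective with discrete image. The form is
$$(l_1+z_1+x_1,\ l_2+z_2+x_2)=(l_1|l_2)+z_1(x_2)+z_2(x_1).$$
The graded invariant form on $L$ is unique up to a scalar. So
$(\cdot|\cdot)=\varepsilon\circ\kappa$, where $\kappa$ is the Killing form of $L$
over $C$ and $\varepsilon$ is a nonzero multiple of the constant term. The bracket
is determined by the alternating form $\Theta(u,v,w)=([u,v],w)$. Up to permutation
its only nonzero components are
\begin{equation}\label{tri}
\begin{array}{ll}
\Theta(l_1,l_2,l_3)=([l_1,l_2]|l_3),&\Theta(x,l_1,l_2)=(\nabla_xl_1|l_2),\\
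\Theta(x,y,z)=z([x,y]),&\Theta(x,y,w)=\tau(x,y,w),
\end{array}
\end{equation}
for $l_i\in L$, $z\in Z$ and $x,y,w\in D$, where $\tau(D^0,D,D)=0$. Note that
$\varepsilon(xf)=0$ for $x\in D$, $f\in C$, and that $[D^\xi,D^{-\xi}]=0$. In
particular $[D,D]\cap D^0=0$ and $Z^0$ is central in $\G$.

\begin{lem}\label{core}
If $\G$ is tame, then $Z$ is the kernel of $\G\to\Der L$, and $K$ is the smallest
nonabelian ideal of $\G$. In particular all automorphisms of $\G$ stabilize $K$
{\rm(cf.\ [CNPY])}.
\end{lem}

\begin{proof}
If $[x,K]\subseteq Z$, then $[x,K]=0$ because $K$ is perfect, so $x\in Z$. An ideal
$J$ is graded by $R$, so the image of $J\cap K$ in $L$ is $0$ or $L$. In the first
case $J\subseteq Z$. In the second $K=[K,K]\subseteq J$.
\end{proof}

Call an $S$-form of a simple Lie algebra {\it anisotropic} if it has no nonzero
ad-nilpotent element. The next lemma restates results of Stavrova and Naoi.

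\begin{lem}\label{iso}
If such a form $N$ is not anisotropic, then it is a multiloop algebra, $N^0\ne0$ for
every compatible grading, and $N$ is isomorphic to a centreless Lie torus of
nullity $\nu$.
\end{lem}

\begin{proof}
By the Jacobson--Morozov theorem, the simple group $\Aut_S(N)^\circ$ is isotropic
over the fraction field of $S$. The main theorem of [St] says that such a group has
a maximal torus over $S$. So $N$ is multiloop. In (\ref{loop}), the leading term of
an ad-nilpotent element, for a total order on $\Xi'$, gives a nilpotent
$0\neq e\in\mathfrak n_{\bar\lambda}$. There is $h\in\mathfrak n$ with $[h,e]=2e$,
and the component of $h$ in $\mathfrak n_{\bar0}$ has the same property. Thus
$\mathfrak n_{\bar0}\ne0$. By [Na], a multiloop algebra with
$\mathfrak n_{\bar0}\ne0$ is isomorphic to a centreless Lie torus of nullity $\nu$.
\end{proof}

\section{Fixed point subalgebras}

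Throughout this section $(\G,\fm,\HH)$ is an EALA of nullity $\nu$ and $\Gamma$ is a
finite group of automorphisms of $\G$. When $\Gamma$ stabilizes $K$ we write
$M=L^\Gamma$. By averaging, $M=K^\Gamma/Z^\Gamma$.

\begin{DEF}
$\Gamma$ is {\it admissible} for $(\G,\fm,\HH)$ if it preserves the form and no
nonzero isotropic root vanishes on $\HH\cap\G^\Gamma$.
\end{DEF}

We do not ask that $\Gamma$ stabilize $\HH$. We first check that the setting of
[ABY] is included.

\begin{lem}\label{old}
If $\sigma$ satisfies A1--A4 and $\G^\sigma$ has a nonisotropic root $\mu$, then
$\Gamma=\langle\sigma\rangle$ is admissible.
\end{lem}

\begin{proof}
By [ABY], $\G^\sigma$ satisfies EA1--EA4, so $\dim\G^\sigma_\mu=1$. Choose a root
$\beta$ restricting to $\mu$ such that averaging over $\Gamma$ is nonzero on
$\G_\beta$. Then $\beta\in R^\times$. Suppose that $0\ne\delta\in R^0$ vanishes on
$\HH^\sigma$. Replacing $\delta$ by a multiple, we have
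$\beta_j=\beta+j\delta\in R^\times$ for all $j\in\ZZ$.

Let $\Gamma_0$ be the common stabilizer of $\beta$ and $\delta$. It is the stabilizer
of $\beta_j$ for all but finitely many $j$. It acts on the lines $\G_{\pm\beta_j}$ by
characters $\chi_j^{\pm1}$, and $\chi_0=1$. By $sl_2$-theory,
$[\G_{\beta_j},[\G_{\beta_j},\G_{-\beta_{j-1}}]]=\G_{\beta_{j+1}}$. Hence
$\chi_{j+1}=\chi_j^2\chi_{j-1}^{-1}$, and so $\chi_j=\chi_1^j$. For every large
multiple $j$ of $|\Gamma|$, the average of $\G_{\beta_j}$ is therefore a nonzero
subspace of $\G^\sigma_\mu$. These $\beta_j$ lie in infinitely many $\Gamma$-orbits,
so $\G^\sigma_\mu$ is infinite dimensional, a contradiction.
\end{proof}

The next proof enlarges the fixed part of $\HH$ in the manner familiar from loop
algebras [K, Chapter 8], [Na].

\begin{pro}\label{cartan}
Let $\Gamma$ be admissible. Then $\Gamma$ stabilizes $K$. After replacing $\HH$ by
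its image under an isometric automorphism of $\G$, the space $\T=\HH\cap\G^\Gamma$
is nondegenerate and self-centralizing in $\G^\Gamma$, and the orthogonal projection
$\pi:\HH\to\T$ satisfies
$$\pi|_\Lambda={\rm id},\qquad \pi(Q)\subseteq\QQ Q.$$
If $\G^\Gamma\ne0$, then $(\G^\Gamma,\fm,\T)$ satisfies EA1--EA4.
\end{pro}

\begin{proof}
Put $\T_0=\HH\cap\G^\Gamma$ and let $\Phi$ be the set of nonzero roots vanishing on
$\T_0$. By (F1), no nonzero element of $\QQ\Lambda$ vanishes on $\T_0$. So
$\QQ\Phi\cap\QQ\Lambda=0$. Thus $\Phi$ is finite, and the form is positive definite
on its real span. The root spaces of $\Phi$ generate a finite dimensional semisimple
algebra $\s$ with Cartan subalgebra $\CC\Phi$, and
$$C_\G(\T_0)=\z\oplus\s,\qquad \z=\{h\in\HH\mid(h,\Phi)=0\}.$$
The group $\Gamma$ stabilizes this reductive algebra, hence both $\z$ and $\s$.
Also $\z^\Gamma=\T_0$.

Let $p:\HH\to\z$ be the orthogonal projection. It fixes $\Lambda$. For
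$\alpha\in R^\times$, either $p(\alpha)=\alpha$ or $\G_\alpha\subseteq[\s,\G]$. So
$K$ is generated by $[\s,\G]$ and the $\z$-weight spaces of nonisotropic weight.
This generating set is $\Gamma$-stable, and hence so is $K$.

The centralizer of $\Gamma$ in the adjoint group of $\s$ is reductive. Let
$\mathfrak c\subseteq\s^\Gamma$ be the Lie algebra of one of its maximal tori. Some
product of automorphisms $\exp\ad x$, with $x\in\G_\alpha$ and $\alpha\in\Phi$,
carries $\CC\Phi$ to a Cartan subalgebra of $\s$ containing $\mathfrak c$. This
product is an isometry of $\G$ fixing $\z$. So we may assume
$\mathfrak c\subseteq\CC\Phi$. Being the Lie algebra of a subtorus, $\mathfrak c$ is
spanned by elements of $\QQ\Phi$. Since $C_{\G^\Gamma}(\T_0)=\T_0\oplus\s^\Gamma$, the
space $\T=\T_0\oplus\mathfrak c$ is self-centralizing in $\G^\Gamma$, and it equals
$\HH\cap\G^\Gamma$ for the new $\HH$. The form is nondegenerate on $\G^\Gamma$ by
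averaging, hence on its zero weight space $\T$.

The projections of $Q$ to $\mathfrak c$ and to $\z$ lie in $\QQ Q$, because the form
is rational. Now $\Gamma$ permutes the set $p(R)$ of $\z$-weights of $\G$, and the
projection $\z\to\T_0$ is the average over $\Gamma$. Hence $\pi(Q)\subseteq\QQ Q$.
For $\delta\in\Lambda$ and $\gamma\in\Gamma$, the vector $\gamma\delta\in p(Q)$ is
isotropic, so it lies in $\QQ\Lambda$. As $\gamma\delta-\delta$ vanishes on $\T_0$, it
is zero. Thus $\Lambda\subseteq\T_0$.

The roots of $\G^\Gamma$ lie in $\pi(Q)$, a finitely generated subgroup of $\QQ Q$.
This gives EA4. For such a root $\mu$ the set $(\mu,\pi(R))=(\mu,R)$ is finite,
since $R$ is finite modulo $V^0$. This gives EA3.
\end{proof}

For admissible $\Gamma$ we always choose $\HH$ in this way, and we put $P=\pi(Q)$.
Then $\Gamma$ preserves the $P$-grading of $L$ by $\T$-weights.

The following lemma does not assume admissibility. A group of automorphisms of an
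fgc Lie torus is {\it of the first kind} if it stabilizes each line $\CC t^\xi$ of
the centroid.

\begin{lem}\label{factors}
Let $L$ be fgc, let $\Gamma$ act on $L$ and be of the first kind, and put
$S=C^\Gamma$.

(i) $M=Z(M)\oplus M_1\oplus\dots\oplus M_r$, where each ideal $M_j$ is a form of a
simple Lie algebra over a connected finite \'etale extension $S_j$ of $S$. We call
the $M_j$ the {\rm factors}.

(ii) Suppose $M$ is graded by a torsion free abelian group containing $\Xi$, with
each $t^\xi\in S$ of degree $\xi$. Then the factors are graded ideals, graded-simple
and multiloop.

(iii) If all factors are multiloop, then $L$ has a compatible grading whose
homogeneous spaces are $\Gamma$-stable.
\end{lem}

\begin{proof}
(i) We have $S=\CC[\Xi_0]$ with $\Xi/\Xi_0$ finite, and $\Gamma$ acts $S$-linearly.
By (F3) there are a connected finite \'etale extension $S'$ of $S$ and a semisimple
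Lie algebra $\mathfrak a$ with $L\otimes_SS'\cong\mathfrak a\otimes S'$. The action of
$\Gamma$ gives a morphism ${\rm Spec}\,S'\to\Hom(\Gamma,\Aut\mathfrak a)$. The
conjugation orbits in the target are open, since $H^1(\Gamma,\Der\mathfrak a)=0$ for
every action [W]. As ${\rm Spec}\,S'$ is connected and reduced, the morphism factors
through the orbit of one homomorphism $\rho$. Let $F$ be the centralizer of
$\rho(\Gamma)$ in $\Aut\mathfrak a$. The orbit map is smooth, so $L$ with its
$\Gamma$-action is \'etale locally isomorphic to $(\mathfrak a\otimes S,\rho)$. It
is therefore the twist of this pair by an $F$-torsor $E$.

It follows that $M$ is the twist of the reductive algebra
$\mathfrak a^\Gamma={\rm Lie}\,F$. So $M=Z(M)\oplus[M,M]$, and $[M,M]$ is a form of a
semisimple algebra. Its centroid is finite \'etale over $S$. Writing the centroid as
a product of connected rings $S_j$ gives (i).

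(ii) Since $M$ is a finitely generated $S$-module, we may assume that the grading
group is finitely generated. A perfect ideal is stable under all derivations, in
particular the degree derivations. So $M_j$ is graded. Coarsen the grading by a
homomorphism to $\QQ\Xi$ which is the identity on $\Xi$. The centroid
$S_j\subseteq\End_S(M_j)$ becomes a graded domain. Each monomial $t^\xi\in S_j$ is a
unit, hence homogeneous. It has a power in $S$, so its degree is $\xi$. Thus the
coarser grading is compatible, and (F4) applies.

(iii) The twist of $F^\circ$ by $E$ is a reductive group scheme with adjoint group
$\prod_j{\rm Res}_{S_j/S}\Aut_{S_j}(M_j)^\circ$. By (F4) this adjoint group has a
maximal torus, and hence so does the twist of $F^\circ$. Thus $E$ is a loop torsor.
This means that $L$ is $S$-linearly and $\Gamma$-equivariantly isomorphic to a
multiloop algebra of $\mathfrak a$ defined by automorphisms which commute with
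$\rho(\Gamma)$. Its grading is $\Gamma$-stable and compatible over $S$. As in (ii),
it is also compatible over $C$.
\end{proof}

\begin{lem}\label{extend}
Let $\Gamma$ be admissible and suppose $L=sl_n(\A)$ is not fgc. Then the action of
$\Gamma$ on $L$ extends uniquely to an action on the associative algebra $M_n(\A)$.
\end{lem}

\begin{proof}
As $L$ generates $M_n(\A)$, it suffices to extend each $\gamma\in\Gamma$. We may
compose $\gamma$ with conjugations by invertible matrices. In the notation of the
proof of Proposition \ref{cartan}, $\gamma(\HH)=\z\oplus\gamma(\CC\Phi)$. The
automorphisms $\exp\ad x$ used there fix $\z$ and act on $L$ as conjugations by
elementary matrices. So we may assume that $\gamma$ stabilizes $\HH$ and fixes
$\Lambda$ pointwise.

Now $\gamma$ induces an automorphism of the finite root system $A_{n-1}$. After
conjugation by a permutation matrix and by a diagonal matrix of homogeneous units,
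$\gamma$ acts on $sl_n(\CC)$ as the identity or, with $n\ge3$, as $X\mapsto-X^t$.
Accordingly
$$\gamma(aE_{ij})=f(a)E_{ij}\quad\hbox{or}\quad\gamma(aE_{ij})=-f(a)E_{ji}
\qquad(i\ne j),$$
where $f$ is a degree preserving linear bijection of $\A$ with $f(1)=1$. Bracketing
with $sl_n(\CC)$ shows that $f$ does not depend on $i,j$.

For $n\ge3$, the relation $[aE_{12},bE_{23}]=abE_{13}$ shows that $f$ is an
automorphism in the first case and an antiautomorphism in the second. For $n=2$, the
relation $[aE_{12},[aE_{12},E_{21}]]=-2a^2E_{12}$ shows that $f$ is a Jordan
automorphism of a domain, hence an automorphism or an antiautomorphism [JR]. A degree
preserving antiautomorphism forces $q_{ij}^2=1$ for all $i,j$, which is excluded.
So $\gamma$ is the restriction of the automorphism which applies $f$ to each entry.
\end{proof}

\begin{pro}\label{reductive}
Let $\Gamma$ be admissible. Then $M$ is the direct sum of its centre and finitely
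many $P$-graded-simple ideals $M_j$. The set of nonisotropic weights of each $M_j$
is stable under translation by a subgroup of finite index in $\Lambda$.
\end{pro}

\begin{proof}
Suppose $L$ is fgc. The monomials of $C$ have distinct $P$-degrees, so $\Gamma$ is of
the first kind. Lemma \ref{factors}(i),(ii) gives the decomposition, and the
monomials of $S$ give the translations.

Otherwise let $A=M_n(\A)=Z(\A)1\oplus L$ and $B=A^\Gamma$, using Lemma \ref{extend}.
The action preserves the $P$-grading of $A$, whose support lies in $\pi(R)$. It also
preserves the constant term $\phi$ of the trace, since $\ker\phi$ is the sum of $L$
and the central elements of nonzero degree. So $\phi(ab)$ pairs $B^\mu$ and
$B^{-\mu}$ nondegenerately.

For each pair $i,j$, at most one $x^\lambda E_{ij}$ has $P$-degree $0$. Hence $A^0$ is
a product of complex matrix algebras, and the trace $\phi$ vanishes on its nilpotent
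elements. The radical of $B^0$ is then orthogonal to $B^0$, so $B^0$ is semisimple.
Write $1=\sum e_i$ with orthogonal primitive idempotents of $B^0$, so that
$e_iB^0e_i=\CC e_i$. If $0\ne b\in e_iB^\mu e_j$, nondegeneracy gives
$b'\in e_jB^{-\mu}e_i$ with $bb'=e_i$. Then $b'b$ is a nonzero idempotent in
$\CC e_j$, so $b'b=e_j$. Grouping the $e_i$ by the equivalence relation
$e_iBe_j\ne0$, we obtain
$$B=\prod_jB_j,\qquad B_j=M_{n_j}(\A_j).$$
Here the matrix units are homogeneous, and each $\A_j$ is a quantum torus with one
dimensional components indexed by a subgroup of $P$. Since $B=Z(B)\oplus[B,B]$ and
$[B,B]\subseteq M=B\cap L$, we get
$$M=(Z(B)\cap L)\oplus\bigoplus_j[B_j,B_j].$$

If $n_j\ge2$, a $P$-graded ideal of $sl_{n_j}(\A_j)$ is stable under the diagonal
matrices of $sl_{n_j}(\CC)$. It is thus graded for the Lie torus grading, and so is
zero or everything. If $n_j=1$, then $[B_j,B_j]$ is spanned by the noncentral
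monomials. An ideal containing one of these, $u$, contains every monomial $v$ not
commuting with $u$, because $[u,u^{-1}v]$ is a nonzero multiple of $v$. Given two
noncentral monomials, some third monomial commutes with neither, since a group is
not the union of two proper subgroups. So $[B_j,B_j]$ is zero or graded-simple.

Finally let $0\ne\lambda\in\Lambda$. Conjugation by some power $x^{m\lambda}1$, $m>0$,
agrees on $A^0$ with conjugation by a unit $v\in A^0$. Put $w=v^{-1}x^{m\lambda}$.
The centralizer of $A^0$ in $\bigoplus_{s\in\ZZ}A^{sm\lambda}$ is
$Z(A^0)[w^{\pm1}]$, which is commutative and $\Gamma$-stable. So
$\prod_\gamma\gamma(w)$ is a unit of $B$ of degree $|\Gamma|m\lambda$, and the support
of $B_j$ is stable under this translation. The support of $Z(B_j)$ is a group inside
$\pi(R)$, where norms are bounded, so it consists of isotropic vectors. Thus $B_j$
and $[B_j,B_j]$ have the same nonisotropic weights. Now let $\lambda$ run through a
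basis of $\Lambda$.
\end{proof}

Let $\Gamma$ be admissible, and suppose that $\G^\Gamma$ has a nonisotropic root.
Define $R_1,\dots,R_k$ and $K_1,\dots,K_k$ by applying (F2) to $(\G^\Gamma,\fm,\T)$.
Let $U_i\subseteq\T$ be the complex span of a maximal subset of $R_i$ which is
linearly independent modulo $V^0$. The $U_i$ are nondegenerate, and are orthogonal to
each other and to the totally isotropic space $\CC\Lambda$. Choose
$\mathcal D\subseteq\T$ orthogonal to all $U_i$ and dually paired with $\CC\Lambda$.
Put
$$\T_i=U_i\oplus\CC\Lambda\oplus\mathcal D,\qquad
\Lambda_i=\{\delta\in V^0\mid R_i+\delta=R_i\},$$
$$\G_i=\T_i+K_i+\sum_{0\ne\delta\in\Lambda_i}\G^\Gamma_\delta ,$$
and let $\W$ be the orthogonal complement of $\sum\T_i$ in $\T$. This follows the
construction in [ABY], except that the group $\Lambda_i$ replaces the set of all
isotropic roots in $\ZZ R_i$.

\begin{pro}\label{summands}
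(i) The images of $K_1,\dots,K_k$ in $M$ are distinct ideals among the $M_j$, say
$M_1,\dots,M_k$, and $K_i/Z(K_i)\cong M_i$.

(ii) $(\G_i,\fm,\T_i)$ is an EALA of nullity $\nu$ with core $K_i$.

(iii) $\G^\Gamma=(\sum\G_i)\oplus\W\oplus\I$, where $\W$ is central and the subspace
$\I$ centralizes $\sum K_i$.
\end{pro}

\begin{proof}
(i) A $\T$-weight space of $\G$ of nonisotropic weight lies in $K$ and meets $Z$
trivially. So $\G^\Gamma$ and $M$ have the same nonisotropic weight spaces. Each is
one dimensional and hence lies in a single $M_j$. Nonorthogonal roots $\alpha,\beta$
give the same $j$, because $[\G^\Gamma_\alpha,\G^\Gamma_{-\alpha}]$ acts nontrivially
on $\G^\Gamma_\beta$. Thus the image of $K_i$ is a nonzero graded ideal of one $M_j$,
and equals it. Distinct $K_i$ commute, so their images differ. The kernel of
$K_i\to M_i$ is central and $M_i$ is centreless, which proves (i).

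(ii) By (i) and Proposition \ref{reductive}, $\Lambda_i$ spans $V^0$. The space
$\G_i$ is a subalgebra, since $K_i$ is an ideal, $\Lambda_i$ is a group, and
$[\G^\Gamma_\delta,\G^\Gamma_{-\delta}]\subseteq\CC\Lambda$ for isotropic $\delta$.
Its zero weight space is $\T_i$. Its weights lie in the nondegenerate space $\T_i$,
so they remain distinct on $\T_i$. This gives EA2--EA4. The set of nonisotropic roots
is $R_i$, which gives EA5(a). Every isotropic root of $\G_i$ lies in $R_i-R_i$, by
(F2) and the definition of $\Lambda_i$. This gives EA5(b). Each $\delta\in\Lambda_i$
is a root, since $[\G^\Gamma_{\alpha+\delta},\G^\Gamma_{-\alpha}]\ne0$ for
$\alpha\in R_i$. So the nullity is $\nu$.

It remains to prove EA1. Only the isotropic roots $\delta\notin\Lambda_i$ need
attention, since the other nonzero root spaces of $\G_i$ are full root spaces of
$\G^\Gamma$. The centroid of $M_i$ has no nonzero element of degree $\delta$, as such
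an element would be invertible and would give $R_i+\delta=R_i$. By (F3), each
$x\in\G^\Gamma_\delta$ therefore acts on $M_i$ as some $x_i\in(K_i)_\delta$ does. Since
$K_i$ is perfect,
\begin{equation}\label{inner}
[x-x_i,K_i]=0\quad\hbox{and hence}\quad(x-x_i,K_i)=0 .
\end{equation}
So an element of $(K_i)_{-\delta}$ orthogonal to $(K_i)_\delta$ is orthogonal to
$\G^\Gamma_\delta$, and is zero.

(iii) All roots lie in $\sum\T_i$, so $\W$ is central, and $\T=(\sum\T_i)\oplus\W$.
A root space $\G^\Gamma_\delta$ with $\delta\ne0$ lies in some $\G_i$ unless $\delta$
is isotropic and in no $\Lambda_i$. In that case, for $x\in\G^\Gamma_\delta$, the
element $x-\sum x_i$ centralizes every $K_i$ by (\ref{inner}). So
$\sum(K_i)_\delta$ has a complement in $\G^\Gamma_\delta$ which centralizes
$\sum K_i$. Let $\I$ be the sum of these complements.
\end{proof}

We now turn to arbitrary finite groups. {\it In the next three results $\G$ is tame
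and fgc}, with the notation of (F5). By Lemma \ref{core}, $\Gamma$ acts on $L$.

Suppose $L$ has a second compatible grading, with associated homomorphism
$\nabla':\Der C\to\Der L$. The derivation $\nabla'_x-\nabla_x$ is $C$-linear, and so
it is inner because $\kappa$ is nonsingular. Write $\nabla'_x=\nabla_x+\ad a_x$, where
$x\mapsto a_x\in L$ is $C$-linear. As $\nabla$ and $\nabla'$ are Lie homomorphisms,
\begin{equation}\label{flat}
\nabla_xa_y-\nabla_ya_x=a_{[x,y]}-[a_x,a_y].
\end{equation}

\begin{lem}\label{exact}
The differential $3$-form $\omega(x,y,w)=\kappa([a_x,a_y],a_w)$ on $C$ is exact.
\end{lem}

\begin{proof}
Choose a finite extension $C'=\CC[\Xi']$ of $C$ such that $\Xi'$ contains the degrees
of both gradings, and extend $\nabla,\nabla'$ to $L\otimes_CC'$. A homogeneous
$C$-basis $e_i$ of $L$, of degrees $\lambda_i$, gives a $C'$-basis
$e_i\otimes t^{-\lambda_i}$. In this way we get one basis killed by $\nabla$ and one
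killed by $\nabla'$. Let $u\in GL_n(C')$ express the second in terms of the first.
Then $\ad a=-du\,u^{-1}$, so $\omega=-\frac13\tr(du\,u^{-1})^3$.

For invertible matrices $u,v$ put $p=u^{-1}du$ and $q=dv\,v^{-1}$. We have
$d(uv)(uv)^{-1}=u(p+q)u^{-1}$, $dp=-p^2$ and $dq=q^2$. These give the
Polyakov--Wiegmann identity
$$\tr\big(d(uv)(uv)^{-1}\big)^3=\tr(du\,u^{-1})^3+\tr(dv\,v^{-1})^3-3\,d\tr(pq).$$
So $u\mapsto\tr(du\,u^{-1})^3$ defines a homomorphism from $K_1(C')$ to the group of
$3$-forms modulo exact forms. By [BHS], $K_1(C')$ is the group of units of $C'$, and
the homomorphism vanishes on $1\times1$ matrices. Hence $\omega$ is exact over $C'$.
Averaging a primitive over the Galois group of $C'/C$ finishes the proof.
\end{proof}

Step 1 below is the Chern--Simons change of splitting known from the theory of
Courant algebroids; see [CSX]. Step 2 is close to the construction of EALAs in [Na].
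A related lifting problem, for automorphisms of $L$, is solved in [CNPY].

\begin{pro}\label{lift}
Suppose $L$ has a compatible grading with $\Gamma$-stable homogeneous spaces. Then
$\G$ has a tame EALA structure for which $\Gamma$ is admissible.
\end{pro}

\begin{proof}
{\it Step 1: a new splitting.} Define $\nabla'$, $a$ and $\omega$ from this grading.
Choose a $2$-form $\eta$ with $d\eta=\frac12\omega$. For $l\in L$ and $x\in D$ define
linear forms on $D$ by
$$c_l(y)=(l|a_y),\qquad b_x(y)=-\tfrac12(a_x|a_y)+\varepsilon\eta(x,y).$$
Each is $\varepsilon$ composed with a $C$-linear function of $y$. So it vanishes on
all but finitely many $D^\xi$, and lies in $Z$. Put
$$l'=l-c_l,\qquad x'=x+a_x+b_x .$$
Then $(l',x')=0$ and $(x',y')=0$, and $l+z+x\mapsto l'+z+x'$ is a bijective isometry
of $\G$. We claim that (\ref{tri}) holds for the primed elements, with $\nabla'$ in
place of $\nabla$ and with the same $\tau$. This is immediate except for two
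components. The first is
$$\Theta(x',y',l')=(\nabla_xa_y-\nabla_ya_x+[a_x,a_y]-a_{[x,y]}\,|\,l),$$
which vanishes by (\ref{flat}). For the second, write $\sum$ for the cyclic sum over
$x,y,w\in D$ and put $\Omega=\varepsilon\omega(x,y,w)$. Then
$$\Theta(x',y',w')=\tau(x,y,w)+\Omega+\sum(\nabla_xa_y|a_w)+\sum b_w([x,y]).$$
The operators $\nabla_x$, $x\in D$, are skew. So (\ref{flat}) gives
$$\sum(\nabla_xa_y|a_w)=\tfrac12\sum(\nabla_xa_y-\nabla_ya_x|a_w)
=\tfrac12\sum(a_{[x,y]}|a_w)-\tfrac32\Omega .$$
Since $\varepsilon(xf)=0$ for $x\in D$ and $f\in C$, we have
$\sum\varepsilon\eta(w,[x,y])=\varepsilon\,d\eta(x,y,w)=\frac12\Omega$. Therefore
$$\sum b_w([x,y])=-\tfrac12\sum(a_{[x,y]}|a_w)+\tfrac12\Omega .$$
Adding these proves the claim. From now on we use the new splitting and the new
grading, and drop the primes.

{\it Step 2: a new Cartan subalgebra.} Write $L$ as in (\ref{loop}). By Lemma
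\ref{iso}, the reductive algebra $\mathfrak n_{\bar0}$ is nonzero. Let $\h_1$ be a
Cartan subalgebra of it. This is the Lie algebra of a nontrivial torus of
$\Aut\mathfrak n$. So its weights on $\mathfrak n$ form a finite subset of a lattice
on which the form induced by the Killing form is positive definite.

By Step 1, $\HH_1=\h_1\oplus Z^0\oplus D^0$ is abelian. Moreover $D^0$ acts on $L$,
$Z$ and $D$ through their gradings, while $\h_1$ acts as usual on $L$ and kills
$Z\oplus D$. The grading group is commensurable with $\Lambda$, so it embeds
discretely in $(D^0)^*$. This gives EA2 and EA4. A root is nonisotropic exactly when
it is nonzero on $\h_1$, which gives EA3.

The ideals $K_i$ of (F2) for $\HH_1$ lie in $K$, as $\h_1\subseteq K$. By Lemma
\ref{core} each of them equals $K$. Since they commute pairwise there is just one.
So EA5(a) holds, and the new core is $K$. If $\delta$ were an isolated root, then
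$\G_{\pm\delta}$ would centralize $K$. They would lie in the totally isotropic space
$Z$, contrary to EA1. Thus $(\G,\fm,\HH_1)$ is a tame EALA.

{\it Step 3: fixing the degree derivations.} Each $d\in D^0$ acts on $L$ by a
derivation commuting with $\Gamma$. By Lemma \ref{core}, $\gamma d=d+z_\gamma(d)$ with
$z_\gamma(d)\in Z$. Since $\gamma D^0$ is abelian,
$[d_1,z_\gamma(d_2)]=[d_2,z_\gamma(d_1)]$. The average $z$ of the maps $z_\gamma$
satisfies the same identity. So its component of degree $\xi\neq0$ has the form
$d\mapsto\xi(d)y_\xi$ with $y_\xi\in Z^\xi$. Let $z^0$ be its component of degree $0$
and put $y=-\sum y_\xi$, a finite sum. Then $\psi=\exp\ad y=1+\ad y$ is an isometric
automorphism, and
$$\psi\big(d+z^0(d)\big)=d+z(d)\in\G^\Gamma .$$
No nonzero isotropic root of $\HH_1$ vanishes on all the elements $d+z^0(d)$. Hence
no nonzero isotropic root of $\HH_2=\psi(\HH_1)$ vanishes on $\HH_2\cap\G^\Gamma$.

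{\it Step 4: the form.} An automorphism of $C$ permutes the lines $\CC t^\xi$, so it
preserves $\varepsilon$. Hence $\Gamma$ preserves $\varepsilon\circ\kappa$. Thus the
average $\langle\cdot,\cdot\rangle$ of $\fm$ over $\Gamma$ agrees with $\fm$ on
$K\times K$. Both forms are invariant and $K$ is a perfect ideal, so they agree on
$K\times\G$. The radical of $\langle\cdot,\cdot\rangle$ then lies in
$K^\perp=Z\subseteq K$, and so is zero. The elements of $\HH_2$ representing roots lie
in $K$, by (F1) and EA5(b). So the two forms give the same inner products of roots.
Therefore $(\G,\langle\cdot,\cdot\rangle,\HH_2)$ is a tame EALA for which $\Gamma$ is
admissible.
\end{proof}

\begin{lem}\label{necessary}
Suppose $M\ne0$, and let $\T$ be any subalgebra satisfying EA2 in $\G^\Gamma$. Assume
that either

(a) $\T$ annihilates a nonzero element of $M$, or

(b) $\G^\Gamma$ contains an $sl_2$-triple $(e,h,f)$ with $h\in\T$.

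\noindent Then $\Gamma$ is of the first kind and all factors are multiloop.
\end{lem}

\begin{proof}
Put $S=C^\Gamma$. For $x\in\G^\Gamma$, the image $\bar x\in D=\G/K$ is a derivation of
$C$ commuting with $\Gamma$. For $s\in S$ and $v\in M$ we have
$[x,sv]=\bar x(s)v+s[x,v]$. Now $M$ is a torsion free $S$-module on which $\T$ acts
diagonalizably. Taking a weight vector for $v$, we see that $\T$ acts diagonalizably
on $S$.

We claim that $\bar x\in D^0$ for $x\in\T$. If not, order $\Xi$ so that the top
component $t^\mu\partial_\theta$ of $\bar x$ has $\mu>0$. Each $t^\xi$ is integral over
$S$, and two terms of an integral equation must have the same leading exponent. So
the leading exponents of elements of $S$ span $\QQ\Xi$. Choose $s\in S$ whose leading
exponent $\lambda$ has $\theta(\lambda)\ne0$. Since $\theta(\mu)=0$, the leading
exponent of $\bar x^n(s)$ is $\lambda+n\mu$ for all $n$. This contradicts
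diagonalizability.

In case (b), $\bar h\in D^0\cap[D,D]=0$. So $h\in K$, and $e=\frac12[h,e]\in K$. Thus
$h\notin Z$, and the image of $h$ in $M$ shows that (a) holds.

The zero weight space of $M$ is therefore nonzero. It is the image of $\T\cap K$, so
it is finite dimensional. It is a torsion free module over the subalgebra $S_0$ of
$S$ killed by $\T$. Hence $S_0=\CC$. The subalgebra of $C$ killed by $\T$ is
$\Gamma$-stable with invariants $S_0$, so it is integral over $\CC$ and equals $\CC$.
Thus $\Xi$ embeds in $\T^*$, and the weight spaces of $\T$ in $C$ are the lines
$\CC t^\xi$. These are $\Gamma$-stable, so $\Gamma$ is of the first kind. Now apply
Lemma \ref{factors}(ii) to the grading of $M$ by $\T^*$.
\end{proof}

We can now state the two main results. By Lemma \ref{old}, the first applies whenever
the main theorem of [ABY] does.

\begin{thm}\label{main1}
Let $(\G,\fm,\HH)$ be an EALA of nullity $\nu$ with centreless core $L$. Let $\Gamma$
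be an admissible finite group of automorphisms with $\G^\Gamma\neq0$. Then there is a
subalgebra $\T$ of $\G^\Gamma$ with the following properties.

(i) $(\G^\Gamma,\fm,\T)$ satisfies EA1--EA4.

(ii) If its nonisotropic roots form $k\ge1$ connected components, then
$$\G^\Gamma=\Big(\sum_{i=1}^k\G_i\Big)\oplus\W\oplus\I ,$$
where each $\G_i$ satisfies all the axioms of an EALA and has nullity $\nu$, $\W$ is
central, and $\I$ centralizes the core of $\G^\Gamma$. That core is the sum of the
cores of the $\G_i$, which commute pairwise.

(iii) $L^\Gamma=Z(L^\Gamma)\oplus M_1\oplus\dots\oplus M_r$, where the $M_j$ are
ideals which are graded-simple for the grading by $\T$-weights. The first $k$ are the
centreless cores of the $\G_i$, and the others have only isotropic weights.
\end{thm}

\begin{proof}
Combine (F2) with Propositions \ref{cartan}, \ref{reductive} and \ref{summands}.
\end{proof}

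\begin{thm}\label{main2}
Let $\G$ be a tame fgc EALA of nullity $\nu$ with centreless core $L$, and let
$\Gamma$ be any finite group of automorphisms of the Lie algebra $\G$.

(i) If $\Gamma$ is of the first kind, then $L^\Gamma$ is the direct sum of its centre
and its factors. Each factor is either anisotropic or a centreless Lie torus of
nullity $\nu$.

(ii) The following conditions are equivalent.

\quad (a) $\Gamma$ is admissible for some tame EALA structure on $\G$.

\quad (b) $\Gamma$ is of the first kind and every anisotropic factor is multiloop.

\noindent When they hold and $\G^\Gamma\ne0$, the conclusions of Theorem \ref{main1}
hold for that structure.

(iii) Suppose that $\Gamma$ is cyclic or, more generally, that $L^\Gamma\ne0$. If
$\G^\Gamma$, with some form and some subalgebra, satisfies EA1 and EA2 and has a
nonisotropic root, then (a) and (b) hold.
\end{thm}

\begin{proof}
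(i) Use Lemmas \ref{factors}(i) and \ref{iso}.

(ii) By Lemma \ref{core}, $L$ does not depend on the tame structure. Neither does
(b), since the lines $\CC t^\xi$ are the lines spanned by units of $C$. If (a) holds,
then $\Gamma$ preserves the $P$-grading. So it is of the first kind, and Lemma
\ref{factors}(ii) gives (b). If (b) holds, then all factors are multiloop by Lemma
\ref{iso}. Lemma \ref{factors}(iii) and Proposition \ref{lift} then give (a).

(iii) A nonisotropic root gives an $sl_2$-triple as in Lemma \ref{necessary}(b). So
it only remains to show that $L^\Gamma\ne0$ for cyclic $\Gamma$. Let $\mathbb K$ be
the fraction field of $C$ and $\Gamma_0$ the kernel of the action on $C$. The cyclic
group $\Gamma_0$ has nonzero fixed points in the simple $\mathbb K$-algebra
$L\otimes_C\mathbb K$ [BM]. By Galois descent for $\Gamma/\Gamma_0$, so does $\Gamma$.
Multiplying by the norm of a denominator gives a nonzero element of $L^\Gamma$.
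\end{proof}

\begin{cor}\label{cyclic}
Let $\sigma$ be a finite order automorphism of the first kind of a tame fgc EALA.
If its anisotropic factors are multiloop, in particular if there are none, then
$\sigma$ satisfies A1--A4 for some tame EALA structure on $\G$.
\end{cor}

\begin{proof}
By Theorem \ref{main2} we may assume that $\langle\sigma\rangle$ is admissible. In the
proof of Proposition \ref{cartan}, the centralizer of $\mathfrak c$ in $\s$ is now a
Cartan subalgebra ([BM]; see also [K, Lemma 8.1]). So $\HH=\z\oplus C_\s(\mathfrak c)$
is $\sigma$-stable, and $\HH^\sigma=\T$ is self-centralizing in $\G^\sigma$.
\end{proof}

\begin{rem}
We do not know an analogue of Theorem \ref{main2} when $\G$ is not tame or not fgc.
For those algebras our result is Theorem \ref{main1}.
\end{rem}

\section{Examples}

The first two examples compare Theorem \ref{main1} with [ABY]. The third shows that
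the condition on anisotropic factors in Theorem \ref{main2} cannot be omitted.

\begin{exa}
Let $\G=(sl_4(\CC)\otimes\CC[\ZZ^\nu])\oplus Z^0\oplus D^0$, where $D^0$ consists of
all degree derivations. Let the icosahedral group $\Gamma\subset PGL_2(\CC)$ act on
$sl_4(\CC)=sl(\CC^2\otimes\CC^2)$ through the first tensor factor, and trivially on
$\CC[\ZZ^\nu]$, $Z^0$ and $D^0$. It is admissible because it preserves the form and
fixes $D^0$. The algebra $\G^\Gamma$ is the analogous EALA of type $A_1$.

However, $\Gamma$ stabilizes the Cartan subalgebra of no tame EALA structure on $\G$.
Such a structure has type $A_3$ by [CNPY]. The perfect group $\Gamma$ would act
trivially on $V/V^0$, since the automorphism group of the root system $A_3$ is
solvable. It would act trivially on $V^0$, since it fixes the centroid. Being finite,
it would fix all roots. Being perfect, it would then act trivially on the one
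dimensional root spaces and hence on $K$, which is false.
\end{exa}

\begin{exa}
Let $\Lambda$ have basis $\delta_1,\dots,\delta_4$. Put
$X'=\{0,\delta_1,\delta_2,\delta_3\}+2\Lambda$, and let $X$ be the union of $X'$ and
the set of vectors with odd last coordinate. Then $X$ is a semilattice, so there is an
EALA of type $A_1$ with $R=(X+X)\cup(\pm\alpha+X)$ [AABGP, Chapter III]. Let $\sigma$
act on each root space by $(-1)^n$, where $n$ is the coefficient of $\delta_4$ in the
root. Then A1--A4 hold, $k=1$ and $R_1=\pm\alpha+X'$.

The root $\delta=\delta_1+\delta_2+\delta_3$ of $\G^\sigma$ lies in $\ZZ R_1$ but not
in $R_1-R_1$. It is therefore an isolated root of the summand constructed in [ABY],
and that summand is not an EALA. In Theorem \ref{main1} we have $\Lambda_1=2\Lambda$,
and $\G^\sigma_\delta$ belongs to $\I$.
\end{exa}

\begin{exa}
Let $\A$ be the quantum torus on $x,y$ with $xy=-yx$. It is an Azumaya algebra of rank
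$4$ over $C=\CC[x^{\pm2},y^{\pm2}]$. Let $\G=sl_3(\A)\oplus Z^0\oplus D^0$ be the tame
fgc EALA of nullity $2$ from [BGK]. We construct an isometric involution $\sigma$ of
the first kind such that {\it no subalgebra of $\G^\sigma$ satisfies EA2 in
$\G^\sigma$}. We use the projective module behind the Margaux algebra of [GP1].
Yahorau [Ya] used it to disprove conjugacy of maximal abelian diagonalizable
subalgebras.

The map of right modules $\A^2\to\A$, $(a,b)\mapsto(1+x)a-(1+y)b$, is onto, since it
sends $(1+y,1+x)$ to $2xy$. Its kernel is isomorphic to $J=(1+x)\A\cap(1+y)\A$. So
$\A^3\cong\A^2\oplus J$.

The module $J$ is not free. Indeed, suppose $J=u\A$. The width of an element in
either variable is additive in products, and $J$ contains $(1-x^2)(1+y)$ and
$(1-y^2)(1+x)$. So $u$ has width $1$ in each variable. After multiplying by a
monomial,
$$u=(1+x)(a_0+a_1y)=(1+y)(b_0+b_1x),\qquad a_i,b_i\in\CC .$$
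Comparing coefficients gives $a_0=b_0=a_1=b_1=-b_1$, so $u=0$, which is absurd.

Let $p\in M_3(\A)$ be the projection onto $\A^2$ along $J$. The subalgebra
$sl_2(\CC)\subset pM_3(\A)p\cong M_2(\A)$ of $L$ lifts to the central extension $K$.
Its standard generators $e,f$ act nilpotently on $L$ and trivially on $Z$ and $\G/K$,
so they act nilpotently on $\G$. Thus $SL_2(\CC)$ acts on $\G$ by isometric
automorphisms. Let $\sigma$ be the action of $-1$. On $L$ it is conjugation by $1-2p$,
so it is of the first kind. With $B=\End_\A(J)$ we have
$$L^\sigma=C(3p-2)\oplus sl_2(\A)\oplus[B,B].$$

The factor $[B,B]$ is not multiloop. To see this, note that $B=C\oplus[B,B]$, and that
$ab=\frac12[a,b]+\frac18\kappa(a,b)$ for $a,b\in[B,B]$, where $\kappa$ is the Killing
form of $[B,B]$. So a compatible grading would extend to the domain $B$. Its
components would be finite dimensional, so $B^0=\CC$ and nonzero homogeneous elements
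would be invertible. Then $B$ would be a quantum torus in two variables of rank $4$
over its centre $C$, and so $B\cong\A$ over $C$. This would make $J$ a module over
$\A\otimes_C\A^{\rm op}=\End_C(\A)$. Hence $J\cong\A\otimes_CI$ for an invertible
$C$-module $I$. Since ${\rm Pic}\,C=0$, the module $J$ would be free, a contradiction.

Finally, an element of $\G^\sigma$ acts on $M_3(\A)$ by an associative derivation
$\partial$ which commutes with conjugation by $1-2p$. So $\partial p$ commutes with
$p$. Together with $\partial p=p\,\partial p+(\partial p)p$, this gives $\partial p=0$.
Thus $\G^\sigma$ annihilates $3p-2\in L^\sigma$. By Lemma \ref{necessary}(a), no
subalgebra satisfies EA2 in $\G^\sigma$.
\end{exa}

\begin{thebibliography}{AABGP}\small

\bibitem[AABGP]{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao, A. Pianzola,
{\it Extended affine Lie algebras and their root systems}, Mem. Amer. Math. Soc. 126
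(1997), no. 603.

\bibitem[ABFP]{ABFP} B. Allison, S. Berman, J. Faulkner, A. Pianzola, {\it Multiloop
realization of extended affine Lie algebras and Lie tori}, Trans. Amer. Math. Soc. 361
(2009); arXiv:0709.0975.

\bibitem[ABP]{ABP} B. Allison, S. Berman, A. Pianzola, {\it Covering algebras I:
extended affine Lie algebras}, J. Algebra 250 (2002); arXiv:math/0103133.

\bibitem[A]{A} S. Azam, {\it Generalized reductive Lie algebras: connections with
extended affine Lie algebras and Lie tori}, Canad. J. Math. 58 (2006);
arXiv:math/0403013.

\bibitem[ABY]{ABY} S. Azam, S. Berman, M. Yousofzadeh, {\it Fixed point subalgebras of
extended affine Lie algebras}, J. Algebra 287 (2005); arXiv:math/0309248.

\bibitem[AHY]{AHY} S. Azam, S. R. Hosseini, M. Yousofzadeh, {\it Extended affinization
of invariant affine reflection algebras}, Osaka J. Math. 50 (2013), 1039--1072.

\bibitem[AK]{AK} S. Azam, V. Khalili, {\it Lie tori and their fixed point subalgebras},
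Algebra Colloq. 16 (2009).

\bibitem[BHS]{BHS} H. Bass, A. Heller, R. Swan, {\it The Whitehead group of a polynomial
extension}, Publ. Math. IH\'ES 22 (1964).

\bibitem[BGK]{BGK} S. Berman, Y. Gao, Y. Krylyuk, {\it Quantum tori and the structure of
elliptic quasi-simple Lie algebras}, J. Funct. Anal. 135 (1996).

\bibitem[BM]{BM} A. Borel, G. D. Mostow, {\it On semi-simple automorphisms of Lie
algebras}, Ann. of Math. 61 (1955).

\bibitem[CSX]{CSX} Z. Chen, M. Sti\'enon, P. Xu, {\it On regular Courant algebroids},
J. Symplectic Geom. 11 (2013).

\bibitem[CNP]{CNP} V. Chernousov, E. Neher, A. Pianzola, {\it Conjugacy of Cartan
subalgebras in EALAs with a non-fgc centreless core}, arXiv:1704.08748.

\bibitem[CNPY]{CNPY} V. Chernousov, E. Neher, A. Pianzola, U. Yahorau, {\it On conjugacy
of Cartan subalgebras in extended affine Lie algebras}, Adv. Math. 290 (2016);
arXiv:1602.07759.

\bibitem[GP1]{GP1} P. Gille, A. Pianzola, {\it Galois cohomology and forms of algebras
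over Laurent polynomial rings}, Math. Ann. 338 (2007).

\bibitem[GP2]{GP2} P. Gille, A. Pianzola, {\it Torsors, reductive group schemes and
extended affine Lie algebras}, Mem. Amer. Math. Soc. 226 (2013), no. 1063;
arXiv:1109.3405.

\bibitem[JR]{JR} N. Jacobson, C. E. Rickart, {\it Jordan homomorphisms of rings}, Trans.
Amer. Math. Soc. 69 (1950).

\bibitem[K]{K} V. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge
University Press, 1990.

\bibitem[Na]{Na} K. Naoi, {\it Multiloop Lie algebras and the construction of extended
affine Lie algebras}, J. Algebra 323 (2010); arXiv:0807.2019.

\bibitem[N1]{N1} E. Neher, {\it Lie tori}, C. R. Math. Acad. Sci. Soc. R. Can. 26 (2004).

\bibitem[N2]{N2} E. Neher, {\it Extended affine Lie algebras}, C. R. Math. Acad. Sci.
Soc. R. Can. 26 (2004).

\bibitem[N3]{N3} E. Neher, {\it Extended affine Lie algebras and other generalizations
of affine Lie algebras -- a survey}, arXiv:0805.3460.

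\bibitem[St]{St} A. Stavrova, {\it Torsors of isotropic reductive groups over Laurent
polynomials}, Doc. Math. 26 (2021); arXiv:1909.01984.

\bibitem[W]{W} A. Weil, {\it Remarks on the cohomology of groups}, Ann. of Math. 80
(1964).

\bibitem[Ya]{Ya} U. Yahorau, {\it Counterexample to conjugacy of maximal abelian
diagonalizable subalgebras in extended affine Lie algebras}, arXiv:1409.4444.

\bibitem[Yo]{Yo} M. Yousofzadeh, {\it Fixed point subalgebras of root graded Lie
algebras}, Osaka J. Math. 46 (2009), 611--643.

\end{thebibliography}
\end{document}
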